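\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}{\noindent\textbf{Proof of Claim:}}{\hfill$\lozenge$\par\medskip}

\newcommand{\diomega}{\overrightarrow{\omega}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dist}{dist}
\let\le\leqslant
\let\ge\geqslant

\title{The Approximation Threshold for the Clique Number of Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clique number $\diomega(T)$ of a tournament $T$ is the least clique number of a backedge graph of $T$. Deciding $\diomega(T)\le k$ is known to be NP-complete for each fixed $k\ge2$. We prove that, for each large fixed $k$, it is NP-hard even to distinguish $\diomega(T)\le k$ from $\diomega(T)\ge 2^{c\sqrt{k/\log k}}$, where $c>0$ is an absolute constant. In the other direction, if $\diomega(T)\le k$, then a backedge graph of clique number $2^{O(k^2\log k)}$ can be found in polynomial time. Unless P$=$NP, the best guarantee attainable in polynomial time is therefore $2^{k^{\Theta(1)}}$.

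We also construct tournaments of clique number at least $2^{c\sqrt{k/\log k}}$ in which all subtournaments up to any prescribed size have clique number at most $k$. Hence the function in a theorem of Crew, Fan, Koerts, Moore, and Spirkl cannot be a polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

An ordering $\prec$ of the vertices of a tournament $T$ determines a \emph{backedge graph} $T^\prec$, whose edges are the arcs directed from a later vertex to an earlier one. The \emph{clique number} of $T$ is
\[
\diomega(T)=\min\{\omega(T^\prec)\colon\ \prec\text{ ordering of }V(T)\}.
\]
This parameter goes back to Kim \cite{Kim}. Its study was taken up by Nguyen, Scott, and Seymour \cite{NSS} and by Aboulker, Aubian, Charbit, and Lopes \cite{AACL}.

\medskip

The main theorem of Aubian and Coulomb \cite{AC} (see also \cite{Aubian}) is that deciding $\diomega(T)\le k$ is NP-complete for every fixed $k\ge3$. Chen and Wang \cite{CW} extended it to $k=2$. When $k$ belongs to the input, Gutowski and Rams \cite{GR} showed that the problem is $\Sigma_2^P$-complete for general digraphs.

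These results separate $k$ from $k+1$, and the hardness cannot survive an arbitrarily large gap. Indeed, Crew, Fan, Koerts, Moore, and Spirkl \cite{Crew} proved that a large enough clique number is always witnessed by a subtournament of bounded size. Aubian and Coulomb deduced that, for some function $f$, one can distinguish $\diomega(T)\le k$ from $\diomega(T)>f(k)$ in polynomial time for every fixed $k$. They showed that $f(2)=100$ works, and asked for small explicit values in general. In Section \ref{sec:hard}, we strengthen their hardness theorem to a gap which excludes every polynomial, and even every quasi-polynomial, function $f$, unless P$=$NP.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that, for every sufficiently large fixed integer $k$, it is NP-hard to distinguish tournaments $T$ with $\diomega(T)\le k$ from those with $\diomega(T)\ge2^{c\sqrt{k/\log k}}$.
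\end{theorem}

In Section \ref{sec:algo}, we show that this kind of growth is the right one.

\begin{theorem}\label{thm:algo}
For every fixed $k\ge1$, there is a polynomial-time algorithm that, given a tournament $T$ with $\diomega(T)\le k$, finds an ordering whose backedge graph has clique number at most $(217k^6)^{k^2}$.
\end{theorem}

Thus, if P$\ne$NP, the least possible $f(k)$ lies between $2^{k^{1/2-o(1)}}$ and $2^{k^{2+o(1)}}$. We do not determine the exponent of $k$.

\medskip

The result of \cite{Crew} provides functions $f$ and $\ell$ such that every tournament with $\diomega(T)\ge f(k)$ has a subtournament on at most $\ell(k)$ vertices with clique number at least $k$. The critical tournaments of \cite{AC,CW} show that $f(k)>k$ for $k\ge3$. In Section \ref{sec:local}, we obtain a much larger lower bound, with no complexity assumption.

\begin{theorem}\label{thm:local}
There is a constant $c>0$ such that, for every sufficiently large $k$ and every $\ell$, some tournament $T$ with $\diomega(T)\ge2^{c\sqrt{k/\log k}}$ satisfies $\diomega(T[X])\le k$ for all sets $X$ of at most $\ell$ vertices.
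\end{theorem}

Several ingredients of the proofs come from earlier work. Iterated substitution into a long directed cycle appears in \cite[Section 4]{AC}. Our gadgets are nested long codes \cite{BGS}; long codes were applied to ordering problems in \cite{AMW}, among others. Playing short lists of exceptional coordinates against Label Cover follows Dinur, Guruswami, Khot, and Regev \cite{DGKR}. Random orientations are used to prove the hardness of dicolouring tournaments in \cite{KN,CGKNT}. Our algorithm recurses on the sets $N^-(x)\cap N^+(y)$, as in \cite{KN,AC}, and uses chains of bags in the spirit of \cite{HLNT,Crew}.

\medskip

Section \ref{sec:open} lists some questions that remain.

\section{Definitions and Notations}

We write $[n]=\{1,\dots,n\}$. The \emph{density} of a set $S$ in a finite set $W$ is $|S\cap W|/|W|$. All probability spaces are finite, and $\mathbf 1[\cdot]$ denotes an indicator.

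\paragraph{Tournaments}
We denote by $N^+(x)$ and $N^-(x)$ the out- and in-neighbourhood of $x$. We write $A\prec B$ if $a\prec b$ for all $a\in A$ and $b\in B$. The clique number of an ordering is that of its backedge graph. If a set is covered by sets having orderings of clique numbers $k_1,\dots,k_m$, then concatenating these orderings and deleting repetitions gives an ordering of clique number at most $k_1+\dots+k_m$.

\paragraph{Mobiles}
Let $L\ge3$. An \emph{$(L,h)$-mobile} is a rooted tree whose internal nodes are of two kinds. The children of a \emph{fixed node} are linearly ordered. A \emph{wheel} has exactly $L$ children, indexed by $\Z_L$. Every path from the root to a leaf contains exactly $h$ wheels, and the $p$-th of them is said to have \emph{depth} $p$. Giving a wheel the \emph{rotation} $b\in\Z_L$ means ordering its children as $b+1,b+2,\dots,b+L$. Once every wheel has a rotation, the leaves are ordered from left to right. The orderings obtained in this way are \emph{admissible}.

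A \emph{strand} is a sequence of leaves, defined recursively. It is either a single leaf, or a concatenation $PP'$, where $P$ and $P'$ are strands lying below the children $b+1$ and $b$ of some wheel, respectively. We then say that $PP'$ \emph{splits} at this wheel. A strand has length at most $2^h$. For an ordering $\prec$ of the leaves, $\inc_\prec(P)$ is the largest length of a $\prec$-increasing subsequence of $P$. If $\prec$ is admissible, then
\begin{equation}\label{eq:inc}
\inc_\prec(PP')=\begin{cases}\inc_\prec(P)+\inc_\prec(P')&\text{if the wheel has rotation }b,\\ \max\{\inc_\prec(P),\inc_\prec(P')\}&\text{otherwise.}\end{cases}
\end{equation}

\paragraph{Constraint systems}
A \emph{system} has a set $V$ of variables, an alphabet $\Sigma$, and a non-empty multiset of constraints $(u,v,C)$, with $u,v\in V$ and $C\subseteq\Sigma^2$. A map $\sigma\colon V\to\Sigma$ \emph{satisfies} this constraint if $(\sigma(u),\sigma(v))\in C$. Let $(u,v,C)$ be a uniformly random constraint. The system is
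\begin{itemize}
\item \emph{$\alpha$-mixing} if $u$ and $v$ are each uniform on $V$, and $|\E[f(u)g(v)]-\E f\,\E g|\le\alpha\|f\|_2\|g\|_2$ for all $f,g\colon V\to\mathbb R$;
\item \emph{$\alpha$-sound} if $\Pr[(\sigma(u),\sigma'(v))\in C]\le\alpha$ for all $\sigma,\sigma'\colon V\to\Sigma$.
\end{itemize}

\section{A Stretched-Exponential Gap is NP-hard}\label{sec:hard}

This section proves Theorem \ref{thm:hard}. From a 3-SAT formula and an integer $d$, we first build a mobile and a family of strands. If the formula is satisfiable, then some admissible ordering has $\inc(P)=O(d^2)$ for every strand $P$ of the family. Otherwise, in every ordering, admissible or not, some strand of the family is increasing and has length at least $2^{d/5}$. We then turn the strands into the large potential cliques of a tournament.

\subsection{Tools on product spaces}

We start from Label Cover, put into a convenient form.

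\begin{lemma}\label{lem:LC}
For every $\alpha>0$, there are an alphabet $\Sigma(\alpha)$ and a polynomial-time algorithm mapping a 3-SAT formula to an $\alpha$-mixing system over $\Sigma(\alpha)$. This system is satisfiable if the formula is, and is $\alpha$-sound otherwise.
\end{lemma}

\begin{proof}
The PCP theorem and parallel repetition \cite{ALMSS,Raz}, in the regular form of \cite{Feige}, give an alphabet $\Sigma_0$ and a polynomial-time reduction from 3-SAT with the following output. It is a biregular bipartite multigraph, with sides $U$ and $U'$, having a relation $C_e\subseteq\Sigma_0^2$ on each edge $e$. If the formula is satisfiable, then some labelling of $U\cup U'$ satisfies all edges. Otherwise, every labelling satisfies at most an $\alpha$ fraction of them.

Let $r=\lceil1/\alpha\rceil$, $V=(U\times U')^r$ and $\Sigma(\alpha)=(\Sigma_0^2)^r$, so that a label gives a letter to each entry of a variable. To generate a constraint, choose $p\in[r]$ and an edge $e=yy'$ uniformly. Let $u$ have $p$-th $U$-entry $y$, let $v$ have $p$-th $U'$-entry $y'$, and choose all other entries uniformly and independently. The constraint asks that the letters given to these two entries satisfy $C_e$.

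Satisfiability is clearly preserved. Once $p$ and the other entries are fixed, any two maps $\sigma,\sigma'$ induce a labelling of $U\cup U'$, which gives soundness. For mixing, let $f_p$ be the conditional expectation of $f-\E f$ given the $p$-th $U$-entry, and define $g_p$ likewise with $U'$. The $f_p$ are pairwise orthogonal with $\sum_p\|f_p\|_2^2\le\|f\|_2^2$, and the same holds for $g$. The covariance of $f(u)$ and $g(v)$ is $\frac1r\sum_p\E[f_p(y)g_p(y')]$, and we conclude by Cauchy--Schwarz.
\end{proof}

The next lemma is the only place where soundness is used. It matters that $\alpha$ does not depend on $\Sigma$, and that no constant depends on $I$, $V$ or $\Theta_0$.

\begin{lemma}\label{lem:sep}
For all $\eta\in(0,1]$ and all integers $t\ge1$, there are $\alpha>0$ and $t'$ such that, for every alphabet $\Sigma$, there is $\gamma\in(0,\eta]$ with the following property.

Consider an $\alpha$-mixing, $\alpha$-sound system on $(V,\Sigma)$, and a product probability space $\Theta=V\times\Theta_0$ with $V$ uniform. Let $v(\cdot)$ be the projection from $\Theta$ to $V$. Let $I$ be finite, and let $A,A'\subseteq\Theta^I$ have measure at least $\eta$. For $\theta\in A$ and $\theta'\in A'$, let $\Lambda(\theta),\Lambda'(\theta')\subseteq I\times\Sigma$ have size at most $t$. Then there are $J\subseteq I$ with $|J|\le t'$, and sets $A_1\subseteq A$ and $A_1'\subseteq A'$, such that:
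\begin{enumerate}[(i)]
\item each of $A_1,A_1'$ has the form $\{\xi\}\times D$, where $\xi\in\Theta^J$ and $D\subseteq\Theta^{I\setminus J}$ has measure at least $\gamma$;
\item if $\theta\in A_1$, $\theta'\in A_1'$, $(i,a)\in\Lambda(\theta)$ and $(i,a')\in\Lambda'(\theta')$, then some constraint $(v(\theta_i),v(\theta_i'),C)$ has $(a,a')\notin C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $t'=8t^2/\eta^2$ and $\alpha=\eta^2/\big(4(1+t+t^2t')\big)$. Take the lists to be empty outside $A$ and $A'$, and call the projection of a list to $I$ its \emph{support}. Let $p_i$ and $p_i'$ be the probabilities that $i$ is in the support of $\Lambda$ and of $\Lambda'$. Then $\sum p_i\le t$ and $\sum p_i'\le t$. The set $J=\{i\colon p_i\ge\eta^2/(8t)\}$ has size at most $t'$.

Sample $(\theta,\theta')$ as follows. For each $i\in J$, take $(v(\theta_i),v(\theta_i'),C_i)$ to be a uniformly random constraint. Make all other choices independently. Each pair $(\theta_i,\theta_i')$ has maximal correlation at most $\alpha$. The maximal correlation of a product of independent pairs is the largest of their maximal correlations \cite{Wits}. So, for every event $E$ depending on $\theta$ and every event $E'$ depending on $\theta'$,
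\[
|\Pr[E\cap E']-\Pr[E]\Pr[E']|\le\alpha\sqrt{\Pr[E]\Pr[E']}.
\]
In particular, $(\theta,\theta')\in A\times A'$ with probability at least $\eta^2-\alpha$. The two supports meet outside $J$ with probability at most
\[
\sum_{i\notin J}\Big(p_ip_i'+\alpha\sqrt{p_ip_i'}\Big)\le\eta^2/8+\alpha t.
\]
Now fix $i\in J$, and condition on everything but the constraint chosen for $i$. The labels listed at $i$ by $\Lambda(\theta)$ then depend only on $v(\theta_i)$, so they are covered by $t$ maps $V\to\Sigma$. The same holds for $\Lambda'(\theta')$. By soundness, $C_i$ contains a pair of listed labels with probability at most $t^2\alpha$.

Hence, with probability at least $\eta^2/2$, we have $(\theta,\theta')\in A\times A'$, the supports are disjoint outside $J$, and no $C_i$ contains a pair of labels listed at $i$. Given this, a uniformly random set $Y\subseteq I\setminus J$ contains the part of the first support outside $J$, and avoids the second support, with probability at least $4^{-t}$. Fix $Y$ and all choices on $J$ so that the conditional probability of all these events is at least $4^{-t}\eta^2/2$. Then fix the most likely pair of intersections of the two lists with $J\times\Sigma$. What remains is a product event $A_1\times A_1'$ satisfying (ii). Its conditional probability is at least $\gamma=\frac12 4^{-t}\eta^2(t'|\Sigma|+1)^{-2t}$, which gives (i).
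\end{proof}

We also need to turn a small probability into a large one, at the price of a few exceptional coordinates. The proof uses Marton's coupling method \cite{Marton}.

\begin{lemma}\label{lem:boost}
Let $(\Theta,\lambda)$ be a probability space, let $A\subseteq\Theta^I$ have measure at least $\gamma>0$, and let $0<\rho<1$. For $i\in I$, independently, let $X_i$ be a special symbol $*$ with probability $\rho$, and a sample from $\lambda$ otherwise. With probability at least $3/4$, there is $\theta\in A$ such that $X_i\in\{\theta_i,*\}$ for all but at most $2\ln(1/\gamma)/\rho$ indices $i$.
\end{lemma}

\begin{proof}
Let $\theta$ have law $\lambda^I$ conditioned on $A$. We reveal $\theta$ and $X$ together, one coordinate at a time. Given the earlier coordinates of $\theta$, let $f$ be the density of $\theta_i$ with respect to $\lambda$. Couple $X_i$ with $\theta_i$ so that both equal $z$ with probability $\lambda(z)\min\{1-\rho,f(z)\}$, for each $z\in\Theta$. Then $X$ has the required law. For $0\le x\le1$, we have $4\rho(1-\rho-x)\le(1-x)^2\le2(x\ln x-x+1)$, and the last expression is non-negative for all $x\ge0$. So, conditionally on the past,
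\[
\Pr[X_i\notin\{\theta_i,*\}]\le\E_\lambda\max\{0,1-\rho-f\}\le\frac{\E_\lambda[f\ln f]}{2\rho}.
\]
By the chain rule for relative entropy, the expectations of the numerators sum to $\ln(1/\lambda^I(A))\le\ln(1/\gamma)$. Markov's inequality ends the proof.
\end{proof}

\subsection{The gadget mobiles}

Fix an integer $d\ge1$, and set
\[
L=d+2,\qquad h=3Ld,\qquad s_j=1+\frac{j(j+1)}2,\qquad\eta=\frac{2^{-d}}{4L}.
\]
Consider $d$ systems, with disjoint sets of variables $V_1,\dots,V_d$ and alphabets $\Sigma_1,\dots,\Sigma_d$. An \emph{assignment} $\sigma$ gives a label in $\Sigma_j$ to each variable of each $V_j$.

For $0\le j\le d$ and every non-empty finite set $I$, we define an $(L,3Lj)$-mobile $M_j(I)$, with an admissible ordering $\prec_{\sigma,i}$ for each assignment $\sigma$ and each $i\in I$. The mobile $M_0(I)$ is a single leaf. The mobile $M_{j+1}(I)$ is built as follows, the children of fixed nodes being ordered arbitrarily.
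\begin{itemize}
\item The root is a fixed node, with one child for every map $\pi\colon I\to\Z_L$.
\item The child $\pi$ is the root of a complete $L$-ary tree with $3L$ levels of wheels. The $L^{3L}$ nodes just below the last level are fixed nodes, called \emph{blocks}. We identify a block with the set of leaves below it.
\item Each block has one child for every map $v\colon I\to V_{j+1}$. This child is the root of a copy of $M_j(I\times\Sigma_{j+1})$.
\end{itemize}
In $\prec_{\sigma,i}$, all wheels in the $3L$ levels starting at $\pi$ have rotation $\pi(i)$, and a copy indexed by $v$ is ordered by $\prec_{\sigma,(i,a)}$, where $a=\sigma(v(i))$. We abbreviate $\inc_{\prec_{\sigma,i}}$ to $\inc_{\sigma,i}$.

The \emph{variables} of a strand $P$ are the values of the maps $v$ met on the paths from the root to its leaves. The number $\inc_{\sigma,i}(P)$ depends only on the restriction of $\sigma$ to these variables. We say that $\sigma$ is \emph{valid on $P$} if it satisfies every constraint between variables of $P$.

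\medskip

To bound $\inc_{\sigma,i}(P)$, we use \emph{budgets}, that is, functions from assignments to non-negative integers. They appear only in the analysis. By \eqref{eq:inc}, the values of two strands add up with probability $1/L$ when the rotation is random. The next lemma couples their budgets so that they are never large together.

\begin{lemma}\label{lem:budget}
For $0\le j\le d$, there is a distribution $\mu_j$ on budgets bounded by $j$, and for $j\ge1$, there is $\rho_j\in(0,1)$ depending only on $d,|\Sigma_1|,\dots,|\Sigma_j|$, such that the following holds for every $j<d$.

Let $\Theta_j$ be the space of tuples $\theta=(v,(N_a)_{a\in\Sigma_{j+1}})$, where $v$ is uniform in $V_{j+1}$ and each $N_a$ has law $\mu_j$, all independently. Define the budget $\widehat\theta(\sigma)=N_{\sigma(v)}(\sigma)$. Let $\mu_j^*$ be the law of the budget which is the constant $j$ with probability $\rho_{j+1}$, and is $\widehat\theta$ otherwise. Then there is a random pair $(B,B')$, with both marginals $\mu_j^*$, such that $B+e(1+B')$ has law $\mu_{j+1}$, where $e$ is an independent Bernoulli variable of mean $1/L$.
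\end{lemma}

\begin{proof}
We construct an exchangeable distribution $\nu_j$ on $(d+1-j)$-tuples of budgets whose sum is at most $j$ at every assignment. It will give the all-zero tuple a mass at least $\kappa_j>0$, where $\kappa_j$ depends only on $d,|\Sigma_1|,\dots,|\Sigma_j|$. We let $\mu_j$ be its marginal. Start with $\nu_0$ concentrated on the all-zero tuple, and $\kappa_0=1$.

Let $j<d$ and $m=d+1-j$, so that $2\le m<L$. Choose $v\in V_{j+1}$ uniformly, and an independent sample of $\nu_j$ for each $a\in\Sigma_{j+1}$. This gives $m$ elements $\theta^1,\dots,\theta^m$, each distributed as in $\Theta_j$, and all sharing the variable $v$. The law $\widehat\nu$ of $(\widehat\theta^{\,1},\dots,\widehat\theta^{\,m})$ is exchangeable, the sum is at most $j$, and the all-zero tuple has mass at least $\kappa=\kappa_j^{|\Sigma_{j+1}|}$.

Let $\rho=\rho_{j+1}=\kappa/(2L)$. Let $\varepsilon_0$ be the point mass at the all-zero tuple. For $p\in[m]$, let $\varepsilon_p$ be the point mass at the tuple whose $p$-th entry is the constant $j$ and whose other entries are zero. Set
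\[
\nu^*=(1-\rho)\widehat\nu-(m-1)\rho\,\varepsilon_0+\rho(\varepsilon_1+\dots+\varepsilon_m).
\]
The all-zero tuple keeps a mass at least $\kappa-m\rho\ge\kappa/2$. So $\nu^*$ is an exchangeable probability distribution. Its marginals are $\mu_j^*$, and the sum is still at most $j$.

Finally, sample $(B^1,\dots,B^m)$ from $\nu^*$, and choose $r\in[L]$ uniformly and independently. Let $\nu_{j+1}$ be the law of
\[
\big(B^p+\mathbf 1[r=p](1+B^m)\big)_{p\in[m-1]}.
\]
It is exchangeable, the sum is at most $j+1$, and we may take $\kappa_{j+1}=\kappa/(2L)$. The required pair is $(B^1,B^m)$.
\end{proof}

Let $N=(N_i)_{i\in I}$ be a family of budgets, and let $\Lambda\subseteq I$. A strand $P$ of $M_j(I)$ \emph{obeys} $(N,\Lambda)$ if, for every assignment $\sigma$ valid on $P$,
\[
\inc_{\sigma,i}(P)\le s_j\ \text{ for all }i\in I,\qquad\text{and}\qquad\inc_{\sigma,i}(P)\le1+N_i(\sigma)\ \text{ for all }i\in I\setminus\Lambda.
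\]
We can now prove the main lemma.

\begin{lemma}\label{lem:main}
Suppose that an alphabet $\Sigma(\alpha)$ is given for each $\alpha>0$. There are $\alpha_1,\dots,\alpha_d>0$ and $t_0,\dots,t_d$, depending only on $d$ and on these alphabets, with the following property.

Assume that, for each $j\in[d]$, the $j$-th system is $\alpha_j$-mixing and $\alpha_j$-sound, and $\Sigma_j=\Sigma(\alpha_j)$. Let $\prec$ be any ordering of the leaves of some $M_j(I)$, and let $S$ be a set of leaves of density at least $\delta>0$. Let $N$ have law $\mu_j^I$. Then, with probability at least $\eta$, the set $S$ contains a $\prec$-increasing strand of length at least $(2^j\delta)^{1/5}$ that obeys $(N,\Lambda)$ for some $\Lambda$ with $|\Lambda|\le t_j$.
\end{lemma}

\begin{proof}
Let $t_0=1$ and $\eta_0=2^{-d-4}\eta$. Once $t_j$ is chosen, apply Lemma \ref{lem:sep} to $\eta_0$ and $t_j$. This gives $\alpha_{j+1}$ and $t'$, and then $\gamma$ for the alphabet $\Sigma_{j+1}=\Sigma(\alpha_{j+1})$. Now $\rho_{j+1}$ is determined, and we set
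\[
t''=2\ln(1/\gamma)/\rho_{j+1},\qquad t_{j+1}=\lceil t'+2t_j+2t''\rceil.
\]

We use induction on $j$. If $2^j\delta\le1$, then any leaf of $S$ will do, with $\Lambda=\emptyset$. This covers $j=0$. So assume that the statement holds for some $j<d$, and consider $M_{j+1}(I)$, with $\delta>2^{-d}$. Call a map $\pi$ \emph{good} if $S$ has density at least $\delta/2$ among the leaves below $\pi$. At least a $\delta/2$ fraction of the maps are good.

\begin{claim}
Below each good $\pi$, one of the following holds.
\begin{enumerate}[(a)]
\item The set $S$ has density at least $4\delta$ in some block $F$.
\item There are a wheel, an index $b\in\Z_L$, blocks $F$ and $F'$ below the children $b+1$ and $b$ of this wheel, and sets $S_1\subseteq S\cap F$ and $S_1'\subseteq S\cap F'$ of density at least $\delta/8$ in these blocks, such that $S_1\prec S_1'$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
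Call a block \emph{heavy} if $S$ has density at least $\delta/4$ in it. If (a) fails, then more than $1/16$ of the blocks are heavy. As $(1-1/L)^{3L}<1/16$, there are more than $(L-1)^{3L}$ heavy blocks. So some wheel has a heavy block $F_b$ below each child $b$. Let $m_b$ be a median of $S\cap F_b$ for $\prec$. Going around $\Z_L$, we find $b$ with $m_{b+1}\prec m_b$. Take the elements of $S\cap F_{b+1}$ up to $m_{b+1}$, and those of $S\cap F_b$ from $m_b$ on.
\end{proofclaim}

Choose such an outcome for each good $\pi$, setting $b=0$ in case (a). There is a set $\Pi$ of good maps, of density at least $\delta/(2L)\ge2\eta$, that share the same $b$. We generate $N$ as follows. Choose $\pi$ uniformly among all maps, take independent copies $(B_i,B_i')$ of the pair in Lemma \ref{lem:budget}, and set
\[
N_i=B_i+\mathbf 1[\pi(i)=b]\,(1+B_i').
\]
Then $N$ has law $\mu_{j+1}^I$. It suffices to find the desired strand with probability at least $1/2$ for each fixed $\pi\in\Pi$.

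\medskip

Suppose first that (b) holds. View $\theta\in\Theta_j^I$ as a pair $(v,\widetilde N)$, where $v\colon I\to V_{j+1}$ is uniform, and $\widetilde N$ is independent of $v$ and has law $\mu_j^{I\times\Sigma_{j+1}}$. Let $A$ be the set of those $\theta$ for which the copy indexed by $v$ in $F$ contains an increasing strand $P(\theta)\subseteq S_1$, of length at least $(2^j\delta/16)^{1/5}$, obeying $(\widetilde N,\Lambda(\theta))$ with $|\Lambda(\theta)|\le t_j$. The set $S_1$ has density at least $\delta/16$ in at least a $\delta/16$ fraction of the copies. By induction, $A$ has measure at least $\eta\delta/16\ge\eta_0$. Define $A'$, $P'(\theta')$ and $\Lambda'(\theta')$ in the same way from $S_1'$ and $F'$. Let $J,A_1,A_1'$ be given by Lemma \ref{lem:sep}.

Put $B_i''=B_i'$ if $\pi(i)=b$, and $B_i''=B_i$ otherwise. Each of the families $(B_i)$ and $(B_i'')$ has law $(\mu_j^*)^I$. Apply Lemma \ref{lem:boost} on $I\setminus J$, the symbol $*$ standing for the constant budget $j$, which dominates every $\widehat\theta_i$. With probability at least $3/4$, some $\theta\in A_1$ satisfies $\widehat\theta_i\le B_i$ for all but $t''$ indices outside $J$. With probability at least $3/4$, some $\theta'\in A_1'$ satisfies $\widehat{\theta'_i}\le B_i''$ for all but $t''$ indices outside $J$. Both events hold with probability at least $1/2$, and we assume that they do.

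The strand $P=P(\theta)P'(\theta')$ is increasing, because $S_1\prec S_1'$. Its length is at least
\[
2(2^j\delta/16)^{1/5}=(2^{j+1}\delta)^{1/5}.
\]
Let $\Lambda$ consist of $J$, the at most $2t''$ exceptional indices above, and the projections of $\Lambda(\theta)$ and $\Lambda'(\theta')$ to $I$. Then $|\Lambda|\le t_{j+1}$. We check that $P$ obeys $(N,\Lambda)$.

Let $\sigma$ be valid on $P$, and let $i\in I$. Set $a=\sigma(v(\theta_i))$ and $g=\inc_{\sigma,i}(P(\theta))$, and define $a'$ and $g'$ likewise from $\theta'$. The copy containing $P(\theta)$ is ordered by $\prec_{\sigma,(i,a)}$. Therefore $g\le s_j$ and, unless $(i,a)\in\Lambda(\theta)$,
\[
g\le1+\widetilde N_{(i,a)}(\sigma)=1+\widehat\theta_i(\sigma)\le j+1.
\]
The same holds for $g'$. Since $\sigma$ satisfies all constraints between $v(\theta_i)$ and $v(\theta_i')$, Lemma \ref{lem:sep}(ii) shows that $(i,a)\in\Lambda(\theta)$ and $(i,a')\in\Lambda'(\theta')$ cannot both hold. Hence
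\[
\inc_{\sigma,i}(P)\le g+g'\le s_j+j+1=s_{j+1}.
\]
If moreover $i\notin\Lambda$, then $g\le1+B_i(\sigma)$ and $g'\le1+B_i''(\sigma)$. When $\pi(i)=b$, this gives $g+g'\le1+N_i(\sigma)$. When $\pi(i)\ne b$, it gives $\max\{g,g'\}\le1+B_i(\sigma)=1+N_i(\sigma)$. By \eqref{eq:inc}, the strand $P$ obeys $(N,\Lambda)$.

\medskip

Suppose now that (a) holds. Then $S$ has density at least $2\delta$ in at least a $2\delta$ fraction of the copies in $F$. Define $A$ as before, with $S$ in place of $S_1$, and with strands of length at least $(2^j\cdot2\delta)^{1/5}$. By induction, $A$ has measure at least $\eta_0\ge\gamma$. By Lemma \ref{lem:boost}, with probability at least $3/4$, some $\theta\in A$ satisfies $\widehat\theta_i\le B_i\le N_i$ for all but $t''$ indices. Let $\Lambda$ consist of these indices and the projection of $\Lambda(\theta)$. Then $P(\theta)$ obeys $(N,\Lambda)$.
\end{proof}

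\subsection{From mobiles to tournaments}

A strand will become a transitive subtournament whose arcs point against the strand. The difficulty is to orient all other pairs without creating large cliques. Item (ii) below is stated locally for later use.

\begin{lemma}\label{lem:tour}
Fix integers $L\ge3$ and $h,s\ge1$, and let $k=40s+\lceil16h\ln L\rceil$. Given an $(L,h)$-mobile $M$ and a non-empty family $\cP$ of its strands, one can build in polynomial time a tournament $T$ with the following properties.
\begin{enumerate}[(i)]
\item If every ordering of the leaves of $M$ makes some strand of $\cP$ of length at least $K$ increasing, then $\diomega(T)\ge K$.
\item For every $X\subseteq V(T)$, there is $\cP_X\subseteq\cP$ with $|\cP_X|\le|X|^2$ such that, if some admissible ordering has $\inc(P)\le s$ for all $P\in\cP_X$, then $\diomega(T[X])\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
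We use two standard facts. First, there is a tournament $R$ on $\Z_L^h$ such that, in every sequence of $k+1$ distinct vertices, fewer than $3/4$ of the pairs are backward arcs. Indeed, by Hoeffding's inequality, a random tournament fails with probability at most $L^{h(k+1)}e^{-k(k+1)/16}<1$. The tournament $R$ does not depend on the input.

Second, if $q$ is prime and $A,B\subseteq\mathbb F_q^4$ have density at least $1/q$, then $\langle z,z'\rangle$ takes every value of $\mathbb F_q$ on $A\times B$. This is Lindsey's argument (see \cite{CG}). By Cauchy--Schwarz and Parseval, the sum of $\psi(\langle z,z'\rangle)$ over $A\times B$ has modulus at most $q^2\sqrt{|A||B|}$ for every non-trivial additive character $\psi$. So each value is taken at least $|A||B|/q-(1-1/q)q^2\sqrt{|A||B|}>0$ times.

\medskip

\emph{The construction.} Let $W$ be the set of leaves of $M$. For $p=h,h-1,\dots,1$, let $\cC_p$ be the family of subsets of $W\times Z_{p+1}\times\dots\times Z_h$ of size at most $2^h$. Choose a prime $q_p$ between $4^h|\cP||\cC_p|$ and twice this number, set $Z_p=\mathbb F_{q_p}^4$, and fix an injection $\varphi_p\colon\cC_p\to\mathbb F_{q_p}$. As $h$ is fixed, all these sets have polynomial size.

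Working from the bottom up, replace the subtree at each child of each wheel of depth $p$ by a new fixed node, whose children are copies of this subtree indexed by $Z_p$. This gives an $(L,h)$-mobile $M^*$. Its leaves are the tuples $(w,z_1,\dots,z_h)\in W\times Z_1\times\dots\times Z_h$, and they will be the vertices of $T$. Every strand of $M^*$ projects to a strand of $M$. The \emph{$p$-trace} of a strand of $M^*$ is the set of its leaves with the entries $z_1,\dots,z_p$ deleted.

We define \emph{certified} strands of $M^*$ recursively. A single leaf is certified. If $P=P_1P_2$ splits at a wheel of depth $p$, then $P_1$ lies in a single copy $z\in Z_p$, and $P_2$ lies in a single copy $z'\in Z_p$. We call $P$ certified if $P_1$ and $P_2$ are certified and $\langle z,z'\rangle$ is the image under $\varphi_p$ of the $p$-trace of $P$. In particular, the wheel and the two copies determine the vertex set of $P$.

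A pair of vertices is \emph{special} if it lies in a certified strand whose projection belongs to $\cP$. Such a strand is a \emph{witness} of the pair. The \emph{colour} of a vertex is the element of $\Z_L^h$ recording the child taken at each wheel above it. Let $u$ and $u'$ be distinct vertices, with lowest common ancestor $o$ in $M^*$.
\begin{itemize}
\item If $o$ is a fixed node, orient $uu'$ from the earlier child of $o$ to the later one.
\item If the pair is special, then $o$ is a wheel, and the two vertices lie below consecutive children $b$ and $b+1$. Orient the pair from the side of $b$ to the side of $b+1$. This is from the later vertex of any witness to the earlier one.
\item Otherwise, $o$ is a wheel and the colours of $u$ and $u'$ differ. Orient the pair as its colours are oriented in $R$.
\end{itemize}

\emph{Proof of (i).} Let $\prec$ be an ordering of $T$. For each child $c$ of each wheel of $M$, of depth $p$ say, choose $\zeta(c)\in Z_p$ uniformly and independently. Map every $w\in W$ to $(w,z_1,\dots,z_h)$, where the $z_p$ are the values of $\zeta$ on the path to $w$. This maps strands to strands, and pulls $\prec$ back to an ordering of $W$. Hence some strand of $\cP$ of length at least $K$ has an increasing image with probability at least $1/|\cP|$. A certified increasing image of this strand is a clique of $T^\prec$. So it suffices to apply the next claim with $p=0$ and $U=V(T)$.

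\begin{claim}
Let $P$ be a strand of $M$ lying below a single child of a wheel of depth $p$, with no condition if $p=0$. Fix the first $p$ values of $\zeta$ above $P$, and let $U\subseteq V(T)$. If the image of $P$ is increasing and contained in $U$ with conditional probability at least $4^{-p}/|\cP|$, then one such image is certified.
\end{claim}

\begin{proofclaim}
We use induction on the length of $P$, the case of a leaf being trivial. Let $P=P_1P_2$ split at depth $p'>p$, and let $\beta=4^{-p}/|\cP|$. Fix the values of $\zeta$ above $P$ at the depths strictly between $p$ and $p'$ so that the probability remains at least $\beta$. The images of $P_1$ and $P_2$ are now independent.

Let $\tau$ be the first vertex such that, with probability at least $\beta/2$, the image of $P_1$ is increasing and contained in $U_1=\{u\in U\colon u\preceq\tau\}$. By the minimality of $\tau$, the image of $P_2$ is increasing and contained in $U\setminus U_1$ with probability at least $\beta/2$.

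For at least a $\beta/4$ fraction of the values $z\in Z_{p'}$ above $P_1$, the first event has conditional probability at least $\beta/4\ge4^{-p'}/|\cP|$. For each such $z$, induction gives a certified increasing image of $P_1$ in $U_1$. These images have the same $p'$-trace $C_1$ for a set of values $z$ of density at least $\beta/(4|\cC_{p'}|)\ge1/q_{p'}$. In the same way, we obtain a trace $C_2$ and a set of values $z'$ for $P_2$ and $U\setminus U_1$. By the second fact, we can choose $z$ and $z'$ in these sets with $\langle z,z'\rangle=\varphi_{p'}(C_1\cup C_2)$. The concatenation of the two images is as required.
\end{proofclaim}

\emph{Proof of (ii).} Choose one witness for each special pair in $X$, and let $\cP_X$ be the set of their projections. Take an admissible ordering of $M$ as in the statement, and order $M^*$ by giving each copy of a wheel the rotation of that wheel. Call this ordering $\prec$. Each chosen witness $P$ has $\inc_\prec(P)\le s$.

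Suppose that $Q\subseteq X$ is a clique of $T^\prec$ of size $n=k+1$. Arcs of the first kind are forward, so the lowest common ancestor of any two vertices of $Q$ is a wheel. Thus the vertices of $Q$ have distinct colours, and $Q$ meets at most one copy below each child of a wheel.

Consider consecutive children $c$ and $c'$ of a wheel. All special pairs of $Q$ with one end below $c$ and the other below $c'$ lie in the certified strand determined by the two copies that $Q$ meets. If there is such a pair, then this strand is contained in its chosen witness $P$. The set $Q\cap P$ is an increasing subsequence of $P$, because all its arcs are backward. So these pairs involve at most $s$ vertices in total.

Call a node \emph{large} if more than $s$ vertices of $Q$ lie below it. For $u\in Q$, let $c(u)$ be the highest node on the path from the root to $u$ that is not large. We count the special pairs of $Q$ according to their lowest common ancestor $o$ and its two children $c,c'$ above the pair.
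\begin{itemize}
\item If $o$ is not large, then both ends lie below $c(u)$, where $u$ is either end. There are at most $sn$ such pairs.
\item If $o$ is large but $c$, say, is not, then $c=c(u)$ for the end $u$ below $c$. Given $u$, there are two choices for $c'$. There are at most $2sn$ such pairs.
\item Otherwise, $c$ and $c'$ are large. The large nodes form a rooted tree with fewer than $n/s$ leaves, so fewer than $2n/s$ of them have a large sibling. Hence there are fewer than $2n/s$ choices for the consecutive children $\{c,c'\}$, and at most $2sn$ such pairs.
\end{itemize}
Therefore $Q$ has at most $5sn\le\frac14\binom n2$ special pairs. All its other pairs are backward arcs oriented as in $R$, which contradicts the choice of $R$.
\end{proof}

We can now put the reduction together.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Fix $d$. Take the alphabets $\Sigma(\alpha)$ from Lemma \ref{lem:LC}, and $\alpha_1,\dots,\alpha_d$ from Lemma \ref{lem:main}. Given a 3-SAT formula, build the $d$ corresponding systems and the mobile $M=M_d(\{1\})$. All index sets $I$ in its construction have constant size, so $M$ has polynomial size.

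Let $\cP$ be the family of all strands $P$ of $M$ such that $\inc_{\sigma,1}(P)\le s_d$ for every assignment $\sigma$ valid on $P$. A strand has a bounded number of leaves and of variables, so $\cP$ can be computed in polynomial time. Let $T$ be given by Lemma \ref{lem:tour} with $s=s_d$, and let
\[
k_d=40s_d+\lceil16h\ln L\rceil=O(d^2\log(d+1)).
\]

If the formula is satisfiable, then some $\sigma$ satisfies all $d$ systems, and is thus valid on every strand. The ordering $\prec_{\sigma,1}$ and Lemma \ref{lem:tour}(ii) give $\diomega(T)\le k_d$.

Otherwise, apply Lemma \ref{lem:main} with $j=d$ and $\delta=1$. Every ordering of the leaves has an increasing strand of length at least $2^{d/5}$ that obeys some $(N,\Lambda)$. This strand belongs to $\cP$. By Lemma \ref{lem:tour}(i), we have $\diomega(T)\ge2^{d/5}$.

Given a large $k$, take the largest $d$ with $k_d\le k$. Then $d=\Omega(\sqrt{k/\log k})$.
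\end{proof}

\section{An Approximation Algorithm}\label{sec:algo}

We now prove Theorem \ref{thm:algo}. The first step decomposes digraphs of bounded independence number. Opposite arcs are allowed here, and $\dist$ is the directed distance in the whole digraph.

\begin{lemma}\label{lem:bags}
Let $G$ be a digraph with independence number at most $r$. In polynomial time, one can partition $V(G)$ into at most $r$ parts, and each part into a sequence of bags $B_1,B_2,\dots$, so that:
\begin{enumerate}[(i)]
\item $\dist(u,v)\le13r$ whenever $u$ and $v$ are in the same bag;
\item within a part, no arc goes from $B_j$ to $B_i$ with $j\ge i+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $u$ and $v$ \emph{close} if $\dist(u,v)\le2r$ and $\dist(v,u)\le2r$. Let $X$ be a maximal set containing no two close vertices. A shortest directed cycle in $G[X]$ would be induced, so it would have at most $2r+1$ vertices, and these would be close. Thus $G[X]$ is acyclic. Its shortest directed paths are then induced, and have length less than $2r$.

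By Dilworth's theorem, we can partition $X$ into at most $r$ chains for reachability in $G[X]$. Attach each other vertex to a close vertex of $X$. Each chain, with its attached vertices, forms a part. Listing a part along its chain as $v_1,\dots,v_m$, we have $\dist(v_i,v_j)\le6r$ whenever $i\le j$.

We form the bags greedily. Let $v_p$ be the first vertex not yet in a bag. Let $q\ge p$ be the largest index such that $v_q$ has an out-neighbour among $v_1,\dots,v_p$, and let $q=p$ if there is none. The next bag is $\{v_p,\dots,v_q\}$. If $q>p$, then passing through $v_q$ and this out-neighbour shows that distances in the bag are at most $12r+1$. By the maximality of $q$, no arc goes from a later bag to an earlier one over this bag.
\end{proof}

Let $T$ be a tournament with an ordering $\prec$ of clique number at most $k$. This ordering is used only in the analysis. For $v\in S\subseteq V(T)$, the \emph{type} of $v$ in $S$ is the pair $(a,b)\in[k]^2$, where $a$ and $b$ are the clique numbers of $T^\prec$ on $\{u\in S\colon u\preceq v\}$ and on $\{u\in S\colon u\succeq v\}$. Along $\prec$, the number $a$ is non-decreasing and $b$ is non-increasing, so at most $2k$ types occur in $S$.

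The \emph{rank} of $S$ is the number of pairs in $[k]^2$ that are coordinatewise at most the type of some vertex of $S$. It is at most $k^2$, and is zero only if $S$ is empty. For $x,y\in S$, let $\Gamma_S(x,y)=S\cap N^-(x)\cap N^+(y)$. The next lemma refines an observation from \cite{AC,Crew}.

\begin{lemma}\label{lem:rank}
If $x\prec y$ have the same type in $S$, then $\Gamma_S(x,y)$ has smaller rank than $S$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be their type. Types can only decrease in a subset, so it suffices to show that no $v\in\Gamma=\Gamma_S(x,y)$ has type at least $(a,b)$ in $\Gamma$. If $v\prec y$, then $y$ is adjacent in $T^\prec$ to all vertices of $\Gamma$ up to $v$, so the first coordinate is at most $a-1$. Otherwise $x\prec v$, and $x$ is adjacent to all vertices of $\Gamma$ from $v$ on, so the second coordinate is at most $b-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
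Let $f_0=0$ and $f_{j+1}=216k^6(f_j+1)$, so that $f_j+1\le(217k^6)^j$. We describe algorithms $\mathcal A_j$ that order any set $S\subseteq V(T)$, and achieve clique number at most $f_j$ when $S$ has rank at most $j$. Running $\mathcal A_{k^2}$ on $V(T)$ then proves the theorem. The algorithm $\mathcal A_0$ returns any ordering, and so does $\mathcal A_{j+1}$ if one of its steps fails.

The algorithm $\mathcal A_{j+1}$ first builds a digraph $G$ on $S$. For all distinct $x,y\in S$, it runs $\mathcal A_j$ on $\Gamma_S(x,y)$, and adds the arc $xy$ if the result has clique number at most $f_j$. Suppose that $S$ has rank at most $j+1$. By Lemma \ref{lem:rank},
\begin{equation}\label{eq:arc}
xy\text{ is an arc of }G\text{ whenever }x\prec y\text{ have the same type in }S.
\end{equation}
So $G$ has independence number at most $2k$, and we apply Lemma \ref{lem:bags} with $r=2k$.

Let $B$ be a bag. As observed in \cite{AACL}, $T[B]$ has a dominating set $Y$ of size at most $k$: repeatedly choosing the $\prec$-first undominated vertex builds a clique of $T^\prec$. Symmetrically, there is $X\subseteq B$ of size at most $k$ such that every vertex of $B\setminus X$ has an out-neighbour in $X$. The algorithm finds such sets by exhaustive search.

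For each $(x,y)\in X\times Y$, take a directed path of $G$ from $x$ to $y$ of length at most $26k$. A vertex $v\in B$ on none of these paths lies in some $\Gamma_S(x,y)$. It therefore lies in $\Gamma_S(z,z')$ for some arc $zz'$ of the corresponding path. Thus $B$ is covered by at most $27k^3$ single vertices and at most $26k^3$ sets already ordered with clique number at most $f_j$. We obtain an ordering of $B$ of clique number at most $27k^3(f_j+1)$.

Order each part bag by bag, and concatenate the parts. Let $Q$ be a clique of the resulting backedge graph within one part. Pick a vertex of $Q$ in each bag of odd index that $Q$ meets. Suppose that two picked vertices $u$ and $v$ have the same type, with $u$ in the earlier bag. Then $vu$ is an arc of $T$, and it is not an arc of $G$ by Lemma \ref{lem:bags}(ii). So $u\prec v$ by \eqref{eq:arc}, and $uv$ is an edge of $T^\prec$. Hence each type occurs at most $k$ times among the picked vertices.

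The same holds for the bags of even index, so $Q$ meets at most $4k^2$ bags. The whole ordering thus has clique number at most $2k\cdot4k^2\cdot27k^3(f_j+1)=f_{j+1}$. For fixed $k$, the recursion has bounded depth and every step takes polynomial time.
\end{proof}

\section{Subtournaments of Bounded Size}\label{sec:local}

The soundness analysis of Section \ref{sec:hard} applies to any sound and mixing systems. We apply it to systems that are locally satisfiable.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $0<\alpha<1$, let $g\ge1$ be an integer, and set $r=\lceil1/\alpha\rceil$ and $q=\lceil2/\alpha\rceil$. Take a $\Delta$-regular bipartite graph of girth greater than $2rg$ \cite{ES}, with $n$ vertices on each side. Put on each edge the graph of an independent random permutation of $[q]$. By Hoeffding's inequality, the probability that some labelling satisfies more than an $\alpha$ fraction of the edges is at most $q^{2n}e^{-\alpha^2\Delta n/2}$. This is less than $1$ if $\Delta$ is large enough.

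The construction in the proof of Lemma \ref{lem:LC} turns such an instance into an $\alpha$-mixing, $\alpha$-sound system, whose alphabet $\Sigma(\alpha)$ does not depend on $g$. Any $g$ variables involve at most $2rg$ vertices of the graph. These induce a forest, on which permutation constraints are satisfiable. So all constraints between any $g$ variables can be satisfied simultaneously.

Fix $d$, and apply Lemma \ref{lem:main} with these alphabets. The number of variables of a strand of $M_d(\{1\})$ is at most some constant $g_d$. Take the $d$ systems above with $g=\ell^2g_d$, and build $\cP$ and $T$ as in the proof of Theorem \ref{thm:hard}. As the systems are sound, $\diomega(T)\ge2^{d/5}$.

If $|X|\le\ell$, then the strands of $\cP_X$ have at most $g$ variables in total. So some assignment $\sigma$ is valid on all of them, and $\inc_{\sigma,1}(P)\le s_d$ for each $P\in\cP_X$. Lemma \ref{lem:tour}(ii) gives $\diomega(T[X])\le k_d$. We choose $d$ in terms of $k$ as before.
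\end{proof}

\section{Open Problems}\label{sec:open}

Our bounds do not meet. The square root in Theorem \ref{thm:hard} arises because each doubling of the strands uses $\Theta(d)$ levels of wheels. The square in Theorem \ref{thm:algo} is the range of the rank.

\begin{problem}
Assuming P$\ne$NP, what is the infimum of the exponents $\beta$ such that $\diomega(T)\le k$ can be distinguished from $\diomega(T)\ge2^{k^\beta}$ in polynomial time for every large fixed $k$? It lies between $1/2$ and $2$.
\end{problem}

Theorem \ref{thm:hard} gives no new information for small $k$. For $k=2$, the results of \cite{CW,AC} place the best guarantee between $3$ and $100$, unless P$=$NP.

\begin{problem}
Is it NP-hard to distinguish tournaments with $\diomega(T)\le2$ from those with $\diomega(T)\ge4$?
\end{problem}

\end{document}
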